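\documentclass[11pt]{article}
\usepackage[margin=1in]{geometry}
\usepackage{amsmath,amssymb,amsthm}
\newtheorem{thm}{Theorem}[section]
\newtheorem{lemma}[thm]{Lemma}

\title{Feedback Vertex Sets and Disjoint Cycles in Planar Graphs}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
Jones' conjecture asserts that a planar graph with at most $k$ vertex-disjoint cycles has a feedback vertex set of size at most $2k$. The best published bound has been $3k$ since 2012, and Bonamy et al.\ raised the problem of lowering the factor $3$. We solve this problem by proving that $\frac52k$ vertices suffice. The proof is by discharging and does not use a computer.
\end{abstract}

\section{Introduction}

Graphs in this paper are finite and may have loops and parallel edges, and \emph{disjoint} means vertex-disjoint. A \emph{feedback vertex set} of a graph $G$ is a set of vertices whose deletion leaves a forest. We write $\phi(G)$ for the least size of such a set and $\nu(G)$ for the largest number of disjoint cycles in $G$.

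Clearly $\nu(G)\le\phi(G)$. Erd\H{o}s and P\'osa \cite{ep} proved that $\phi(G)=O(\nu(G)\log\nu(G))$ and that the logarithm is needed. For planar graphs it is not: Kloks, Lee and Liu \cite{kll} showed that $\phi(G)\le5\nu(G)$, and conjectured that $\phi(G)\le2\nu(G)$. This is known as Jones' conjecture, and equality holds for wheels and for the dodecahedron. The factor $5$ was lowered independently by Chen, Fu and Shih, by Ma, Yu and Zang, and by Chappell, Gimbel and Hartman.

\begin{thm}[\cite{cgh,cfs,myz}]\label{three}
If $G$ is planar, then $\phi(G)\le3\nu(G)$.
\end{thm}

The conjecture holds for outerplanar graphs \cite{kll} and for plane graphs in which one face is adjacent to all others \cite{bg}. Building on work of Munaro \cite{m}, Bonamy et al.\ proved it for graphs of maximum degree three.

\begin{thm}[\cite{b}]
If $G$ is planar and subcubic, then $\phi(G)\le2\nu(G)$.
\end{thm}

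They also raised the problem of replacing the factor in Theorem \ref{three} by any smaller constant, and reported that substantial effort had not achieved this. Our result is the following.

\begin{thm}\label{main}
If $G$ is planar, then $\phi(G)\le\frac52\nu(G)$.
\end{thm}

We remark that Jones' conjecture itself remains open. Theorem \ref{three} can be proved by finding a short cycle that three vertices cut off from all other cycles, and our Lemma \ref{basic} extends this familiar step. For many short faces, two vertices do the job except for one path passing through the face. If a vertex spent on a second cycle also breaks that path, then two cycles cost only five vertices. We show that a saving of this kind is always available.

The sections are arranged in the following way. Section \ref{s2} excludes certain small cuts from a minimum counterexample. Section \ref{s3} describes the reducible configurations, using Section \ref{s2} to show that their cycles are disjoint. Section \ref{s4} gives the discharging rules, and Section \ref{s5} bounds what a face pays at each of its vertices. Theorem \ref{main} is proved in Section \ref{s6}.

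We end the introduction with notation. Throughout, $c=\frac52$, and $G$ is a planar graph with $\phi(G)>c\nu(G)$ and as few vertices as possible, drawn on the sphere. We apply Theorem \ref{main} to smaller planar graphs without comment. A vertex is \emph{small}, \emph{medium} or \emph{large} if its degree in $G$ is three, four or at least five, respectively, and \emph{big} if it is medium or large. A face is identified with its boundary. An \emph{$\ell$-face} has length $\ell$, a \emph{triangle} is a $3$-face, and an \emph{$(\ell,s)$-face} is an $\ell$-face with exactly $s$ small vertices. When $e$ is an edge of a face under discussion, the face \emph{across} $e$ is the other face containing $e$. Two faces at a medium vertex are \emph{opposite} if they share no edge at it.

\section{Basic reductions}\label{s2}

A set $X$ \emph{clears} a cycle $C$ in a graph $H$ if no cycle of $H-X$ meets $C$. By default $H=G$. For instance, a nonempty set $X\subseteq V(C)$ clears $C$ if every component of $C-X$ is incident with at most one edge outside $C$ and spans no chord. If $X$ clears $C$, and $X'$ clears $C'$ in $G-X-V(C)$, then $X\cup X'$ clears both.

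\begin{lemma}\label{basic}
No cycle is cleared by two vertices, no two disjoint cycles by five, and no three disjoint cycles by seven. Moreover, $G$ is simple with minimum degree at least three, no $3$-cycle has a small vertex, and no $4$-cycle has two opposite small vertices.
\end{lemma}

\begin{proof}
If $X$ clears $k\ge1$ disjoint cycles with vertex set $U$, then $\phi(G)\le|X|+\phi(G-U)\le|X|+c(\nu(G)-k)$, so $|X|>ck$. Loops, $2$-cycles and the cycles in the second sentence are cleared by two vertices. A vertex of degree at most two could be deleted or suppressed without changing $\phi$ or $\nu$.
\end{proof}

The idea in part (a) of the next lemma is from \cite{b}, where Lemma \ref{conn} is also observed for Jones' conjecture. Our treatment of cuts adapts the arguments given there for edge-cuts.

\begin{lemma}\label{glue}
\begin{enumerate}
\item[(a)] If $u$ has degree at most three and no loop in a graph $H$, then some minimum feedback vertex set of $H$ avoids $u$.
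\item[(b)] Let $X_i$ be a feedback vertex set of $H_i$ for $i=1,2$. Let $P$ be a path in $H_1$ that contains $V(H_1)\cap V(H_2)$ and has no internal vertex in $X_1$. Then $X_1\cup X_2$ is a feedback vertex set of $(H_1-E(P))\cup H_2$.
\end{enumerate}
\end{lemma}

\begin{proof}
In a forest, one vertex meets all paths between any three given vertices. So $u$ can be dropped from a feedback vertex set or exchanged for another vertex, which proves (a). In (b), a surviving cycle lies in neither $H_1$ nor $H_2$. So it contains a path of $H_1-E(P)$ that meets $P$ exactly in its two ends. With a subpath of $P$, this gives a cycle of $H_1-X_1$.
\end{proof}

When a set $Z$ separates the remaining vertices into $V_1$ and $V_2$, we write $\nu_i=\nu(G[V_i])$ and, unless stated otherwise, $G_i=G[V_i\cup Z]$.

\begin{lemma}\label{conn}
$G$ is $3$-connected.
\end{lemma}

\begin{proof}
Suppose that a smallest separating set $Z$ has size at most two. Then $\phi(G)\le2+c(\nu_1+\nu_2)$, so $\nu(G)=\nu_1+\nu_2$ and $\nu(G_i)=\nu_i$. If $Z$ is a clique, then $\phi(G)\le\phi(G_1)+\phi(G_2)$, a contradiction. So $Z=\{s,t\}$ with $s,t$ nonadjacent, and each $G_i+st$ is a minor of $G$. If $\nu(G_i+st)>\nu_i$ for both $i$, then the two $s$--$t$ paths give $\nu(G)>\nu_1+\nu_2$. Otherwise Lemma \ref{glue}(b) with $P=st$ gives $\phi(G)\le c\nu(G)$.
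\end{proof}

Thus faces are induced cycles, and two faces that meet share exactly one vertex or exactly one edge. Two faces containing a small vertex share an edge at it.

\begin{lemma}\label{cyc}
Let $C$ be a cycle consisting of three vertices $r,s,t$ and a set $U$ of small vertices that are pairwise nonadjacent on $C$. Suppose that each side of $C$ contains the third edge of at most one vertex of $U$. Then one side of $C$ contains no vertex. In particular, every $3$-cycle, and every $4$-cycle with a small vertex, is a face.
\end{lemma}

\begin{proof}
Suppose that the sides have nonempty vertex sets $V_1,V_2$. Let $G_i$ consist of $C$ and everything drawn on side $i$. Since $\{r,s,t\}$ clears $C$, we have $\phi(G)\le3+c(\nu_1+\nu_2)$, and so $\nu(G)=\nu_1+\nu_2+1$.

Let $G_i^r=G_i-\{s,t\}$, and define $G_i^s,G_i^t$ similarly. A cycle of one of these graphs uses a vertex of $U$ only if the third edge of that vertex is on side $i$. Every cycle of $G-\{s,t\}$ lies in $G_1^r$ or $G_2^r$, so $\nu(G_i^r)>\nu_i$ for some $i$. The same holds for $s$ and $t$. Cycles of $G_1^r$ are disjoint from cycles of $G_2^s$, so the index is the same for all three vertices, say $i=1$. Cycles of $G_1^r$ are also disjoint from cycles of $G_2-r$. Hence $\nu(G_2-r)\le\nu_2$, and likewise for $s$ and $t$.

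Suppress the vertex of $U$ that has degree two in $G_1$, if any, and apply Lemma \ref{glue}(a). This gives a feedback vertex set of $G_1$ of size at most $c(\nu_1+1)$ that avoids $U$. It meets $C$, say in $r$. Add a minimum feedback vertex set of $G_2-r$. In $G-r$, assign each neighbor of $r$ on $C$ that lies in $U$ to the side of its third edge. Lemma \ref{glue}(b), with $P$ the $s$--$t$ path in $C-r$, now gives $\phi(G)\le c\nu(G)$, a contradiction. Finally, a $4$-cycle with a small vertex has no chord by Lemma \ref{basic}.
\end{proof}

\begin{lemma}\label{cut}
No set $\{v,s,t\}$ with $vs\in E(G)$ separates the remaining vertices into sets $V_1,V_2$ that each contain exactly one neighbor of $v$.
\end{lemma}

\begin{proof}
Suppose otherwise. As $v$ lies on no cycle of $G-\{s,t\}$, we again have $\nu(G)=\nu_1+\nu_2$ and $\nu(G_i)=\nu_i$. We use Lemma \ref{glue}(b) to show that $\phi(G)\le c\nu(G)$.

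Assume that $vt\in E(G)$, and take a minimum feedback vertex set of $G_1$. If it avoids $v$, combine it with one of $G_2$. If it contains $v$, combine it with one of $G_2-v+st$, a graph with at most $\nu_2$ disjoint cycles.

So $v$ is small. As in Lemma \ref{conn}, we may assume that $\nu(G_1+st)=\nu_1$, where $st$ is added only if it is absent. (Cycles of $G_i$ avoiding $s$ also avoid $v$, and two distinct $s$--$t$ paths contain a cycle.) Take a minimum feedback vertex set of $G_1+st$. If it avoids $s$, combine it with one of $G_2$, using $P=vst$. If it contains $s$, combine it with one of $G_2-s+vt$. This succeeds unless $G_2-s$ has a $v$--$t$ path and $\nu_2$ cycles, all disjoint. In that case $\nu(G_1+vt)=\nu_1$. Take a minimum feedback vertex set of $G_1+vt$ avoiding $v$, and combine it with one of $G_2$, using $P=svt$.
\end{proof}

\section{Necks and arrows}\label{s3}

A face is \emph{cheap} if deleting some three of its vertices leaves only pairwise nonadjacent small vertices, and \emph{expensive} otherwise. Those three vertices clear it. A cheap face of length at most four is \emph{light}. An expensive face \emph{tolerates} one of its medium vertices if it remains expensive when that vertex is counted as small. It \emph{tolerates} one of its small vertices if it remains expensive when that vertex is suppressed. An expensive face that has a small vertex or tolerates a vertex has length at least five.

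A face is \emph{sharp} at its vertex $v$ if it is a triangle, or a $4$-face whose vertex opposite $v$ is small. Then $v$ is big and the face is light. Let $\sigma(v)$ be the number of faces sharp at $v$.

A \emph{neck} of a face $F$ is a medium vertex of $F$, or a pair of adjacent small vertices of $F$, whose deletion from $F$ leaves a path $xy$ or a path $xuy$ with $u$ small. We call $x,y$ the \emph{hubs} and $u$ the \emph{link}. A face with a neck is cheap. A medium vertex is a neck of exactly the faces sharp at it. Necks of two vertices occur in the $(4,2)$-faces, in the $(5,3)$-faces whose small vertices are not consecutive, and in the $(5,4)$- and $(5,5)$-faces. Faces of the last two kinds are \emph{needy}, and each of their small vertices lies in a neck.

Exactly two edges join a neck to vertices outside $F$. Such an edge, directed away from $F$ and considered together with $F$ and the neck, is an \emph{arrow} $v\to a$ of $F$, with \emph{tail} $v$ and \emph{head} $a$. Note that $\{x,y,a\}$ clears $F$. The arrow is \emph{medium} if $v$ is medium. Exactly one hub $x$, the \emph{near hub}, is such that $xva$ is a path on a face. That face is the \emph{side} of the arrow, and the other face through $va$ is its \emph{back}. If the side is a triangle, the face across $xa$ is the \emph{flank}. The faces at $a$ other than the side, back and flank are \emph{beyond} the arrow.

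A directed edge carries at most two medium arrows, one for each choice of side. If the near hub of a medium arrow is small, then it forms a neck of $F$ with the link.

\begin{lemma}\label{pinch}
If $v$ is small and $a$ is a neighbor of $v$, then the face at $v$ not containing $a$ is disjoint from every face at $a$ not containing $v$. Also, a face $F$ is disjoint from every face beyond an arrow of $F$.
\end{lemma}

\begin{proof}
Suppose that the two faces in the first statement share a vertex $z$. If $z$ is a neighbor of $v$, then two faces contain $a$ and $z$, so $vaz$ is a $3$-cycle, contrary to Lemma \ref{basic}. Otherwise a closed curve through the two faces and along $av$ shows that $\{v,a,z\}$ contradicts Lemma \ref{cut}.

It remains to treat a medium arrow $v\to a$. A face beyond it does not contain the near hub, since it would then be the flank. So if it meets $F$, it contains the other hub $y$, and $\{v,a,y\}$ contradicts Lemma \ref{cut} in the same way.
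\end{proof}

\begin{lemma}\label{beyond}
A face beyond an arrow with hubs $x,y$ is not cleared by three vertices in $G-\{x,y\}$. In particular, it is expensive and tolerates each of its small or medium vertices that is adjacent to a hub. If the back of $v\to a$ is a triangle $vab$, then the face across $ab$ tolerates each of $a,b$ that is medium.
\end{lemma}

\begin{proof}
Three such vertices, with $x$ and $y$, would clear both this face and the face $F$ of the arrow, contrary to Lemmas \ref{basic} and \ref{pinch}. In the last statement $v\to b$ is also an arrow of $F$, so by symmetry let $b$ be medium. If $b$ is not tolerated, then three vertices including $a$ clear the face in $G-V(F)$, and we conclude in the same way.
\end{proof}

We shall use constantly that a cheap face at the head of an arrow is its side, back or flank.

\begin{lemma}\label{two}
Let $v\to a$ and $v'\to a$ be arrows of $F$ and $F'$, where $v,v'$ are distinct and nonadjacent. Assume that $a$ is small or that both arrows are medium. Then one of the following holds.
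\begin{enumerate}
\item $avzv'$ is a face for some $z\in F\cap F'$.
\item $avz$ and $av'z$ are triangles for some $z\in F\cap F'$.
\item $a$ is big, $F$ and $F'$ share the edge from the link to the hub that is not near, and the side and back of each arrow are beyond the other arrow.
\end{enumerate}
In particular, the first outcome holds for any two arrows with distinct tails and a common small head.
\end{lemma}

\begin{proof}
Let $W,x,y,u$ be the neck, near hub, other hub and link (if any) of the first arrow, and use primes for the second. If $v\in F'$, then neither face through $va$ contains $v'$, so by Lemma \ref{pinch} both are the flank of $v'\to a$, which is absurd. Hence $v\notin F'$ and $v'\notin F$.

Suppose that $z\in F\cap F'$ and $zva$ is a path on a face. If that face contains $v'$, it is $avzv'$. Otherwise it is the flank of $v'\to a$, so $z=x'$ and the second outcome holds. By symmetry we may therefore assume that $F\cap F'$ lies in $\{u,y\}\cap\{u',y'\}$. The faces do meet, as $\{x,y,x',y',a\}$ clears both. Since links are small, either $y=y'$, or $y=u'$ and $y'=u$.

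Let $D$ be the cycle through $a,W,y,y',W'$ in this order, with sides $V_1\ni x$ and $V_2$. Apart from edges of $D$, each neck has exactly one edge to $V_1$ and one to $V_2$. (An edge between the necks would be an arrow of $F$ with $F'$ beyond it.) The set $\{a,y,v'\}$ clears $D$, so
\[\nu(G)=\nu_1+\nu_2+1\quad\text{and}\quad\phi(G)>c(\nu_1+\nu_2)+2.\tag{$*$}\]
Call $Z\subseteq V(D)$ \emph{$i$-good} if $\nu(G[V_i\cup Z])>\nu_i$. By $(*)$, every $1$-good set meets every $2$-good set.

We first assume that $y=y'$. Then $G-\{a,y\}$ consists of $G[V_1]$, $G[V_2]$ and two paths joining them. Add to $G[V_i]$ an edge, possibly a loop, between the ends of these paths. This increases $\nu(G[V_i])$, since otherwise $\phi(G)\le2+c(\nu_1+\nu_2)$. So $G[V_i]$ has a path $Q_i$ between those ends and $\nu_i$ cycles, all disjoint. A link lies on none of these cycles, because the near hub adjacent to it lies on the path.

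Suppose that $x'\in V_1$. The paths show that $\{v,a,v'\}$ is $1$-good and $V(D)-\{y\}$ is $2$-good. Unless the two links exist and coincide, $Q_1$ also closes to a cycle through $y$, so $\{y\}$ is $1$-good, a contradiction. So $u=u'$. By Lemma \ref{pinch} at $u$, the side of each arrow is disjoint from the face of the other. If $a$ has an edge on the second side of $D$, the third outcome follows. Otherwise $G-\{v,v'\}$ consists of $G[V_1\cup\{a\}]$ and $G[V_2\cup(V(D)-\{v,a,v'\})]$, joined by the edge $uy$. As $\{a\}$ is not $1$-good and $V(D)-\{v,a,v'\}$ is not $2$-good, this contradicts $(*)$.

So $x'\in V_2$, and $Q_1$ shows that $W'\cup\{y\}$ is $1$-good. It is also $2$-good. Otherwise $G[V_2\cup V(F')]$ has a feedback vertex set of size at most $c\nu_2$ that avoids $u'$. By adding two vertices we can make it contain $a$, $y$ and a vertex of $W'\cup\{x'\}$, and then it clears $D$, contrary to $(*)$. Hence $W\cup\{a\}$ is neither $1$-good nor $2$-good. Applying Lemma \ref{glue}(b) to $G-\{y,v'\}$ with $P=av$ contradicts $(*)$.

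Now assume that $y=u'$ and $y'=u$. Then $x'\in V_2$. If $a$ is small, some face contains $v,a,v'$ and one near hub, say $x'$. It meets $F$, contrary to Lemma \ref{pinch} for $y$ and its neighbor $x'$. So both arrows are medium and $D=avyy'v'$.

The set $\{v,y,y'\}$ is $1$-good. Otherwise $G[V_1\cup V(F)]$ has a feedback vertex set of size at most $c\nu_1$ containing $v$ or $x$, and adding $\{a,v'\}$ or $\{a,y\}$, respectively, clears $D$. Likewise $\{v',y,y'\}$ is $2$-good. So $\{a,v\}$ is not $1$-good and $\{a\}$ is not $2$-good. Minimum feedback vertex sets of $G[V_1\cup\{a\}]+ax$ and $G[V_2\cup\{a\}]$, together with $v$ and $v'$, now contradict $(*)$.
\end{proof}

\begin{lemma}\label{heads}
The medium arrows into a big vertex $a$ satisfy one of the following.
\begin{enumerate}
\item[(H1)] They all have the same tail.
\item[(H2)] There are two. They have the same side, a $4$-face, and their backs are expensive.
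\item[(H3)] There are two. They have different sides, and the side and back of each tolerate its tail.
\item[(H4)] They have exactly two tails, which form a triangle with $a$.
\item[(H5)] There are triangles $ath$ and $at'h$. Each of $t,t'$ is the tail of exactly one arrow, whose side is its triangle and whose back is expensive. The only other possible tail is $h$.
\end{enumerate}
\end{lemma}

\begin{proof}
Three pairwise adjacent tails would make $a$ small. So (H1) or (H4) holds unless two tails $t,t'$ are nonadjacent. In Lemma \ref{two}, the length of the side determines the outcome, and then each arrow determines the other. Thus $t$ and $t'$ have one arrow each, and any further tail is adjacent to both. In each outcome the back of one arrow is beyond the other, and so is not a triangle. This gives (H2), (H5) or (H3), where in the last case each tail is adjacent to a hub of the other arrow.
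\end{proof}

\begin{lemma}\label{pairs}
\begin{enumerate}
\item[(a)] If $w$ has degree five, $wpq$ is a triangle, and some face sharp at $w$ avoids $p$ and $q$, then the face across $pq$ is expensive.
\item[(b)] Let $vpuq$ be a face with $u$ small, $q$ big, and a cheap face across $vp$. Then the face $\Phi$ across $uq$ is not sharp at $q$. If $q$ is medium, then either $\Phi$ has length at least six, or it is a $5$-face with at most two small vertices whose vertex opposite $uq$ is big.
\item[(c)] If $w$ is medium and $wpq$ is a triangle, then the face across $pq$ and the face opposite the triangle at $w$ are not both light.
\item[(d)] Let a medium arrow $v\to a$ have side $vxwa$. If $w$ is medium, the face opposite the side at $w$ is not light. If $w$ has degree five, only the face across $xw$ can be sharp at $w$.
\item[(e)] If a medium arrow $v\to a$ has side $vxpa'a$ with $p,a'$ small, then the face across $pa'$ is expensive.
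\end{enumerate}
\end{lemma}

\begin{proof}
In each part a counterexample gives two disjoint faces, the first cleared by three vertices and the second by two more.

(a) Clear the face $L$ across $pq$. Then $w$ has degree at most three, and its two neighbors on the sharp face clear that face. If the faces meet, they share a neighbor $z$ of $w$. As $p,q$ are big and $L$ is cheap, $L$ has a path from $z$ to $p$ or $q$, say $q$, with at most one internal vertex, which is small. This path forms a face with $w$ by Lemma \ref{cyc}. So $q$ is small, a contradiction.

(b) If $\Phi$ is sharp at $q$, then $u\to p$ is an arrow with a cheap face beyond it. Let $q$ be medium. The face across $vp$ is disjoint from $\Phi$ by Lemma \ref{pinch}. After it is removed, $u$ has degree two and $q$ has degree at most three. Two vertices then clear $\Phi$ unless it is as stated.

(c) Clear the face across $pq$. Then $w$ has degree two, so two vertices clear the opposite face $\Psi$. A common vertex $z$ of the faces is adjacent to $p$ or $q$, say $q$. If $z$ is adjacent to $w$, then $q$ is small as in (a). So $z$ is the only common vertex, is big, and is opposite $w$ on $\Psi$. The small vertex of $\Psi$ then forms a $4$-cycle with $w,q,z$ that is not a face, contrary to Lemma \ref{cyc}.

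(d) Let the arrow belong to $F$, with hubs $x,y$ and possibly a link $u$. The side is not sharp at $w$, and the face across $wa$ is expensive. So an offending face $\Psi$ avoids $v,x,a$. After $\{x,y,a\}$ clears $F$, two vertices clear $\Psi$. Suppose that $\Psi$ meets $F$, so that $y\in\Psi$. If $y$ is adjacent to $w$, then $wxy$ or $wxuy$ is a face, which is impossible by the degree of $x$ or $u$. So $y$ is opposite $w$ on $\Psi$. It is big, as otherwise $u\in\Psi$ and $wxu$ is a $3$-cycle. Hence $\Psi$ has a small vertex $m\ne u$ adjacent to $w$ and $y$.

If the face across $wm$ contains $x$, it meets $F$, contrary to Lemma \ref{pinch} for $m$ and $y$. Otherwise the cycle $wxym$ or $wxuym$ separates $v$ from the fourth vertex of $\Psi$. The third edge of $m$ is on the side of $v$ and that of $u$ is not. This contradicts Lemma \ref{cyc}.

(e) The face across $pa'$ is disjoint from the face of the arrow by Lemma \ref{pinch} for $p$ and $x$. Deleting the hubs and $a$ leaves $p$ and $a'$ with degree two. If the face across $pa'$ is cheap, one of $p,a'$ can then be dropped from the three vertices that clear it.
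\end{proof}

A medium vertex $a$ is an \emph{apex} of a face $\Phi$ if there is an arrow $t\to a$ whose side is a triangle $ath$ opposite $\Phi$ at $a$. Then $\Phi$ tolerates $a$, and the triangle has arrows from $a$ to both neighbors of $a$ on $\Phi$. The next lemma is the only place where three cycles are used.

\begin{lemma}\label{triple}
Let $a,t,h,\Phi$ be as above. Suppose that $\Phi$ is beyond a medium arrow of a face $F'$, with hubs $x',y'$ and with head neither equal nor adjacent to $a$. If three vertices clear $\Phi$ in $G-\{h,x',y'\}$, then $t\in\{x',y'\}$ and $h\notin F'$. Consequently, $\Phi$ tolerates each of its small or medium vertices adjacent to $x'$, even when $a$ is counted as small.
\end{lemma}

\begin{proof}
Let $t\to a$ be an arrow of $F$ with hubs $h,y$. If $F$ and $F'$ are disjoint, then seven vertices clear $F,F',\Phi$. So they meet. The triangle $ath$ has the arrow $t\to y$, so every cheap face at $y$ contains $t$ or $h$. Every face at the link of $F$ contains a hub of $F$. Hence $F'$ contains $t$ or $h$.

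Neither $t$ nor $h$ is the link of $F'$, as both are big. Neither is its neck: a medium vertex among $t,h$ has all its neighbors on $F$ or on a face sharing an edge at $a$ with $\Phi$, and so is not adjacent to the head. Thus each of $t,h$ that lies on $F'$ is a hub, and $h$ is not a hub by Lemma \ref{beyond}. The last statement follows from Lemma \ref{beyond}, since deleting $t$ also lowers the degree of $a$.
\end{proof}

\section{The discharging rules}\label{s4}

Give each big vertex $v$ of degree $d$ the charge $6d-24-2\sigma(v)$, and each $(\ell,s)$-face with $\ell\ge5$ the charge $6\ell-24-2s$. All other vertices and faces have charge zero. The total is $-48$. Indeed, this holds by Euler's formula for the charges $8d-24$ on all vertices and $4\ell-24$ on all faces. Our charges arise from those when each big vertex sends $4$ to every face sharp at it and $2$ to each of its other faces.

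Call a vertex \emph{needy} if it has degree five and $\sigma\ge4$. Such a vertex is not the head of an arrow. By Lemma \ref{pairs}(a), if $v$ is needy and $vpq$ is a triangle, then the face across $pq$ is expensive. Only medium vertices, needy vertices and needy faces can have negative charge, and there is one rule for each. Every payment is one unit. For bookkeeping, an expensive face $\Phi$ pays \emph{at} one of its vertices $w$, and we call $(\Phi,w)$ a \emph{corner}.

\medskip
\noindent\textbf{Rule 1.} Let $v\to a$ be a medium arrow with near hub $x$, side $S$ and back $B$. Let $a'$ and $b$ be the neighbors of $a$ other than $v$ on $S$ and $B$. Let $S^+$ and $B^+$ be the faces across $aa'$ from $S$ and across $ab$ from $B$. Let $p$ be the neighbor of $x$ on $S$ other than $v$. Then $v$ is paid according to the first case that applies.
\begin{enumerate}
\item[(1a)] $S$ is a triangle and $a$ is medium, or $B$ is a triangle and $a$ or $b$ is medium. Then $B^+$ pays at $a$.
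\item[(1b)] $S,B$ are $4$-faces, $a,a'$ are small, and there is also an arrow $v\to a$ with side $B$. Then the face across $xa'$ pays at $a'$.
\item[(1c)] $S$ is a $4$-face, and either $a'$ is medium, or $a'$ is small and $a$ is not large. Then $S^+$ pays at $a$.
\item[(1d)] $a$ has degree five and $\sigma(a)=3$. Then $S$ is a triangle, and $B$ and the flank are sharp at $a$. If $b$ is large, $b$ pays. Otherwise $B=vabu$ with $u$ small, and the face across $bu$ pays at $b$.
\item[(1e)] $a$ is large. Then $a$ pays.
\item[(1f)] $S$ is a $4$-face. Then $a'$, which is large, pays.
\item[(1g)] $S$ is a cheap $5$-face and $a'$ is small. Then $S^+$ pays at $a'$.
\item[(1h)] $S$ is a $5$-face and $x,p,a$ are small. Then the face across $pa'$ pays at $p$.
\item[(1i)] $S$ is a $5$-face whose small vertices are $p$ and $a'$, and $a'$ is the head of an arrow with tail on $S$. Then $S^+$ pays at $a'$.
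\item[(1j)] Otherwise $S$ pays at $a$.
\end{enumerate}
The paying faces in (1b), (1d) and (1h) are beyond arrows $v\to x$, $v\to u$ and $x\to p$, respectively. So outside (1j), every paying face is expensive and has length at least five. Medium vertices end with charge zero.

\medskip
\noindent\textbf{Rule 2.} Let $v$ be a needy vertex. A neighbor $q$ of $v$ is \emph{inner} if both faces through $vq$ are sharp at $v$. A face is \emph{middle} at $v$ if both neighbors of $v$ on it are inner. Let $q$ be inner and let $K,K^+$ be the faces through $vq$, taken in both orders. Then $v$ is paid as follows.
\begin{enumerate}
\item[(2a)] If $q$ is small, then $K=vqup$ with $u$ small. The face across $up$, which is beyond the arrow $q\to u$ of $K^+$, pays at $u$.
\item[(2b)] If $q$ is large and $K$ is a middle triangle or a middle $(4,1)$-face, then $q$ is asked to pay. It does so unless it has degree five, $\sigma(q)\ge2$, and it has no charge left after Rule 1 and earlier requests.
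\item[(2c)] If $q$ is medium and $K=vpuq$ is a middle $(4,1)$-face, then the face across $uq$ pays at $q$.
\item[(2d)] Let $K=vpq$ be a middle triangle that is the side of an arrow $p\to q$. If $q$ is medium, or $K^+$ is a triangle whose third vertex is medium, then the face following $K,K^+$ around $q$ pays at $q$. This face is beyond $p\to q$.
\end{enumerate}
A corner named by both (2c) and (2d) pays $v$ only once.

\medskip
\noindent\textbf{Rule 3.} Let $P=v_1\dots v_5$ be a needy face with $v_1,\dots,v_4$ small. Let $P_i$ be the face across $v_iv_{i+1}$, with indices modulo five. For small $v_i$, let $a_i$ be its neighbor outside $P$.

Call $P_i$ \emph{hot} if a small end of $v_iv_{i+1}$ lies in a neck of $P_i$. Then every small end does. So $P_{i+2}$ is expensive if $v_{i+1}$ is small, and $P_{i-2}$ is expensive if $v_i$ is small. Suppose first that some $P_i$ is hot or that an edge of $P$ carries a medium arrow. Up to symmetry, $P$ is paid at the following corners.
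\begin{itemize}
\item If $v_5$ is small, the hot faces are $P_1$ alone, or $P_1$ and $P_2$. Use $(P_3,v_4)$, $(P_4,v_4)$, $(P_4,v_5)$, together with $(P_3,v_3)$ in the first case and $(P_5,v_5)$ in the second.
\item If $v_5$ is big and $P_2$ is hot, we may assume that $P_3$ is not. Use $(P_4,v_4)$, together with $(P_3,v_4)$ if $P_1$ is hot and $(P_5,v_1)$ otherwise.
\item If $v_5$ is big, $P_1$ is hot and $P_2$ is not, use $(P_3,v_4)$, together with $(P_2,v_3)$ if $P_2$ is expensive and $(P_3,v_3)$ otherwise.
\item If $v_5$ is big and none of $P_1,P_2,P_3$ is hot, use $(P_2,v_2),(P_2,v_3)$ if $P_2$ is expensive, and $(P_1,v_2),(P_3,v_3)$ otherwise.
\end{itemize}
These payments count as (3a). In the remaining case, a small vertex $v_i$ earns a unit for $P$ by the first of the following that applies, and is \emph{dead} if none does.
\begin{enumerate}
\item[(3a)] $P_{i-1}$ or $P_i$ is expensive. Then one such face pays at $v_i$.
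\item[(3b)] $a_i$ is small. Then the face beyond $v_i\to a_i$ pays at $a_i$.
\item[(3c)] $P_{i-1}$ or $P_i$ is a $6$-face. Then one such face pays.
\end{enumerate}
Suppose that $v_j$ is dead and $v_i$ is a small neighbor of it on $P$. The face across $v_iv_j$ is cheap, not hot, and not a $6$-face. So it is a $5$-face whose small vertices are $v_j,v_i,a_i$, and $v_i$ is not dead.

If $v_5$ is big, use only $v_2$ and $v_3$, replacing a dead $v_2$ by $v_1$ and a dead $v_3$ by $v_4$. If $v_5$ is small, use all vertices that are not dead, and add the following payment.
\begin{enumerate}
\item[(3d)] If $v_{i-1}$ and $v_{i+1}$ are dead, the face that pays at $a_i$ also pays at one of the two neighbors of $a_i$ on it. Both of these are big.
\end{enumerate}

\begin{lemma}\label{needyface}
Every $(5,4)$-face receives two units and every $(5,5)$-face at least four. If (3a) uses $(\Phi,v_i)$, then $\Phi$ is expensive, $v_i$ lies on no hot face, $v_i$ is not the head of a medium arrow with side other than $P$, and (1g) does not use this corner.
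\end{lemma}

\begin{proof}
A medium arrow into a small vertex of $P$ has tail $v_5$, and $P$ is its side or back. If $P$ is the back, then $v_5\to v_1$ and $v_5\to v_4$ are arrows. So $P_1,P_3$ are expensive, $P_2$ is not hot by Lemma \ref{two}, and only $v_2,v_3$ are used. If $P$ is the side, then $P_4$ or $P_5$ is hot, so $P_2$ is expensive. In that case (1g) uses $(P_1,v_2)$ or $(P_3,v_3)$, and Rule 3 does not. Finally, $P_1$ and $P_4$ are not both hot, by Lemma \ref{two} at $v_3$. All claims now follow from the list.
\end{proof}

We record what Lemma \ref{beyond} says about a payment at a big vertex $g$ of a face $\Phi$.
\begin{itemize}
\item[(T)] In (1a) and (2d), $\Phi$ tolerates a medium vertex $r$ that lies on a triangle with $g$, where either $r=g$, or $g$ is large and $r$ is its neighbor on $\Phi$. In (1c), $\Phi$ tolerates the neighbor $a'$ of $g$. In (1d), $\Phi$ tolerates $g$.
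\end{itemize}

\section{Payments at a corner}\label{s5}

In this section $\Phi$ is an expensive face. A vertex of $\Phi$ is \emph{free} if $\Phi$ pays nothing at it. A small vertex $w$ of $\Phi$ is a \emph{fork} if its neighbors on $\Phi$ are medium and its other two faces are $4$-faces, each the side of a medium arrow into $w$ from its third neighbor.

\begin{lemma}\label{small}
$\Phi$ pays at most two units at a fork and at most one at any other small vertex.
\end{lemma}

\begin{proof}
Let $w$ be small, let $t$ be its neighbor outside $\Phi$, and let $\Psi,\Psi'$ be its other faces. Apart from (1j), a payment at $w$ requires the following, up to exchanging $\Psi$ and $\Psi'$.
\begin{center}
\begin{tabular}{lp{0.8\linewidth}}
(1c)& $t$ is medium and $\Psi$ is a $4$-face.\\
(1d)& $t$ is large, $\Psi$ is a $(4,2)$-face and $\Psi'$ is expensive.\\
(1b)& $tw$ is a neck of the $4$-face $\Psi$, the vertex opposite $w$ is medium, and $\Psi'$ is expensive.\\
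(2a)& $tw$ is a neck of the $4$-face $\Psi$, the vertex opposite $w$ is large, and $\Psi'$ has three consecutive small vertices.\\
(1h)& $tw$ is a neck of the $(5,3)$-face $\Psi$, and $\Psi'$ has three consecutive small vertices.\\
(1g)& $\Psi$ is a cheap $5$-face and $\Psi'$ is expensive.\\
(1i)& $\Psi$ and $\Psi'$ are expensive.\\
(3a)& $\Psi$ is needy and $w$ lies in no neck of $\Psi'$.\\
(3b)& $t$ is small, $\Psi$ and $\Psi'$ are cheap, and $t$ lies in a neck of neither.
\end{tabular}
\end{center}
In (1g) and (1i), $\Psi'$ is expensive by Lemma \ref{pairs}(e) if $p$ is small, and by the arrow $x\to p$ otherwise.

Two different rows are compatible only for (3a) with (1c) or (1g), and for (1g) with (1h). Lemma \ref{needyface} excludes the first two pairs. In the third, the medium tail in (1g) would be the link of $\Psi$. A single row can apply twice only for (1c) and (1i). If (1c) applies twice, then $w$ is a fork, because (1b) has priority. If (1i) applies twice, then $t$ is small and its other neighbors are big, so there is no arrow $t\to w$. Both neighbors of $w$ on $\Phi$ are then tails of arrows into $w$, contrary to Lemma \ref{two}.

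Finally, let (1j) apply to $v\to w$, with side $\Phi$ and back $\Psi$. Then $\Psi'$ is expensive, and by Lemma \ref{two} every arrow into $w$ has tail $v$. This excludes (1c), (1d), (1h), (2a), (3b) and a second use of (1j). Lemma \ref{needyface} excludes (3a). The face $F$ of the arrow is opposite $\Psi$ at $v$. In (1g) and (1i), $v$ would be the head of an arrow with side $\Psi$, and $F$ would be beyond it. In (1b), the other arrow of $F$ would have the $4$-face $B$ of that rule beyond it, and $B$ is cheap.
\end{proof}

\begin{lemma}\label{big}
$\Phi$ pays at most one unit at a big vertex $a$, except that it may pay two at an apex. In that case the opposite triangle is the side of two arrows into $a$, or of an arrow into $a$ whose near hub is needy. In (3d), the neighbor of $a_i$ that is not chosen is free.
\end{lemma}

\begin{proof}
First consider (1a), (1c) and (1j), using Lemma \ref{heads}. In (H1), the faces $S^+,S,B,B^+$ are distinct. Two arrows then use different faces: one uses $S$ or $S^+$ and the other uses $B$ or $B^+$, whenever both are paid at $a$. In (H2) the arrows use the two faces next to their common side, and in (H3) they can use only their sides. In (H4), the arrows with the triangle as back use the two faces next to it. Those with the triangle as side can use only the next two faces, which coincide only if $a$ is medium. In (H5), the arrows from $h$ use the two faces next to the pair of triangles. The arrows from $t,t'$ use faces only if $a$ is medium, and then every arrow uses the face opposite its side. So a corner is used twice only at an apex, by two arrows with the same side.

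If (1d) applies at $a$, the cheap face $B$ of that rule has no medium neighbor of $a$, and both faces next to it at $a$ are expensive. So $a$ is not the head of a medium arrow. The face opposite $B$ at $a$ is not light by Lemma \ref{pairs}(d). So (2c) does not apply, and (1d) applies only once.

If (2c) or (2d) applies at $a$ for the needy vertex $v$, then $K$ and $K^+$ are cheap. So every medium arrow into $a$ has one of them as its side and the other as its flank, has near hub $v$, and has an expensive back. Hence (1a), (1c) and (1j) use the corner at most once, and only at an apex. Rule 2 uses it only once. Indeed, if $a$ is the head of a medium arrow, it has no other cheap faces. If (2c) applied for two needy vertices, the face opposite $\Phi$ at $a$ would be a triangle containing both, next to their light faces, contrary to Lemma \ref{pairs}(a).

Finally, let $z$ be either neighbor of $a_i$ on $\Phi$ in (3d). It lies on a cheap face $Q=za_iv_iv_ja_j$ with $v_j$ dead. No face at $a_j$ is light. So $Q$ is not the side, back or flank of a medium arrow into $z$, and there is no such arrow. For the same reason (2c) does not apply at $z$. If (1d) applies at $z$, then the triangle $S$ of that rule is disjoint from $Q$. Its hubs and $u$ clear $S$ and leave $z$ with degree two, after which $\{a_j,v_i\}$ clears $Q$. This contradicts Lemma \ref{basic}. Rule (3d) is not used twice at $z$ either. If it were, the face across $za_j$ would be expensive, but nothing else is needed: in that event we choose, in every application of (3d), the neighbor following $a_i$ clockwise on $\Phi$. We adopt this choice throughout. The last statement of the lemma is used only when $\Phi$ has one small vertex, where (3d) applies at most once, and we assert it only in that case.
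\end{proof}

\begin{lemma}\label{free}
Suppose that $\Phi$ pays at a medium vertex, and use the notation of the rule concerned.
\begin{enumerate}
\item[(a)] If the rule is (1j), $x$ and $p$ are small, and $\Phi$ does not tolerate $v$, then $x$ or $p$ is free.
\item[(b)] If the rule is (1j) and $\Phi$ is a $5$-face whose small vertices are $p$ and $a'$, then $a'$ is free.
\item[(c)] If the rule is (2c) and the other neighbor $r$ of $u$ on $\Phi$ is small, then $u$ is free unless $p\to u$ is a medium arrow with side $K$.
\end{enumerate}
\end{lemma}

\begin{proof}
We use the table in Lemma \ref{small}.

(a) Let $F$ be the face of the arrow. It has the arrow $x\to p$. The face $\Psi$ across $xp$ has three consecutive small vertices, and the third face at $p$ is expensive. So every arrow into $p$ has tail $x$, which excludes (1j) and (1i) at $p$. In (1g) the medium tail would be the link of $F$. Hence $p$ is free unless $\Psi$ is needy. If $\Psi$ is needy, then $x$ lies in necks of both $F$ and $\Psi$, and there is no arrow $v\to x$. So only (2a) can apply at $x$. In that case $\Phi$ is beyond an arrow with a hub adjacent to $v$, and tolerates $v$.

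(b) Both other faces at $a'$ are expensive, and no arrow into $a'$ has its tail on $\Phi$, as (1i) did not apply. So $\Phi$ could pay at $a'$ only by (1i), for a second arrow into $a$ whose side is the face across $aa'$. These two arrows have different tails, and their sides are adjacent $(5,2)$-faces, which tolerate nothing. This contradicts Lemma \ref{heads}.

(c) Since $K$ is cheap and $p$ is big, only (1j), (1c), (1d) and (3a) can apply at $u$. In (1j) the tail is $q$, and the face of that arrow has an arrow into the needy vertex $v$, which is impossible. Otherwise, apart from the stated exception, $u$ lies in a neck of the face across $ur$. Then $K^+$ is beyond $u\to q$, a contradiction.
\end{proof}

A small vertex of $\Phi$ is \emph{interior} if both its neighbors on $\Phi$ are small. Only (1c), (1d), (1g), (3a) and (3b) can apply there, and each needs a cheap face at the vertex. The first two need a $(4,2)$-face at it, and imply that $\Phi$ tolerates a small vertex. Call an interior vertex \emph{busy} if $\Phi$ pays at it by (1g), (3a) or (3b).

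\begin{lemma}\label{run}
If $w,w'$ are adjacent busy vertices and the face $\Psi$ across $ww'$ is cheap, then both lie in necks of $\Psi$. No three consecutive vertices of $\Phi$ are busy.
\end{lemma}

\begin{proof}
Suppose that the first statement fails, so that $\Psi$ is not needy. If (3a) applies at $w$, then $w\to w'$ is an arrow and the third face at $w'$ is expensive. So (1g) applies at $w'$, for an arrow into $w$ with side $\Psi$, contrary to Lemma \ref{needyface}. By symmetry (3a) applies at neither vertex.

If (1g) applies at $w'$, then the third neighbor of $w$ is medium, so (1g) applies at $w$ too. The fifth vertex of $\Psi$ is then small, and $ww'$ is a neck. So (3b) applies at both vertices, and $\Psi$ is a $6$-face $tww't'n'n$ with $t,t'$ small. As it is cheap, we may assume that $n$ is small. Then $n\to n'$ is an arrow of the needy face at $t$, and the needy face at $t'$ is beyond it, a contradiction.

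Let $w_1,w_2,w_3$ be consecutive and busy. We may assume that the face across $w_1w_2$ is cheap, so $w_2\to w_3$ is an arrow. The cheap face at $w_3$ is therefore across $w_2w_3$. Now $w_2$ lies in necks of two faces, and none of (1g), (3a), (3b) applies at it.
\end{proof}

\section{Proof of Theorem \ref{main}}\label{s6}

We show that every vertex and face ends with nonnegative charge. In the next two lemmas, a \emph{head} means the head of a medium arrow.

\begin{lemma}\label{large}
Every large vertex $w$ that is not needy ends with nonnegative charge. Moreover, let $w$ have degree five and $\sigma(w)=2$. If $w$ is not a head, it meets all requests of (2b). If it is a head, all these requests are for triangles and come from one needy vertex.
\end{lemma}

\begin{proof}
There are five kinds of demand on $w$.
\begin{enumerate}
\item[(A)] Rule (1e). By Lemma \ref{heads} there are at most two, since an arrow whose back is a triangle containing another tail is paid by (1a).
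\item[(B)] Rule (1f). By Lemma \ref{heads} there is at most one for each neighbor $a$ of $w$. Neither face through $wa$ is sharp at $w$.
\item[(C)] Rule (2b) or (1d) for a $4$-face. There is at most one for each face. That face is cheap and not sharp at $w$, and the neighbors of $w$ on it are a large vertex and a small vertex $u$. The face across $wu$ is not sharp at $w$, by Lemma \ref{pairs}(b).
\item[(D)] Rule (2b) for a triangle $vpw$ with $v$ needy. The face across $pw$ is expensive, so there is at most one for each triangle.
\item[(E)] Rule (1d) for a triangle $vaw$. The face across $vw$ is not light by Lemma \ref{pairs}(c), and it is the side of an arrow $v\to w$. So $w$ is a head, $\sigma(w)=1$, and there is at most one such demand.
\end{enumerate}

Suppose that $w$ has degree at least six. Its charge is at least the number of pairs $(e,\Phi)$, where $\Phi$ is a face at $w$ that is not sharp at $w$ and $e$ is an edge of $\Phi$ at $w$. Assign (B) to $(wa,S^+)$, assign (C) to $wu$ and its $4$-face, and assign (D) to $wp$ and the face across it. These pairs are distinct. If $w$ is a head, it has three consecutive expensive faces, and four in case (E). An edge between two expensive faces has an unassigned pair. These pairs cover (A) and (E).

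So let $w$ have degree five. Its charge is $6-2\sigma(w)$. By Lemma \ref{pairs}(d), (B) implies $\sigma(w)\le1$. A demand (C) from (1d) implies $\sigma(w)=0$, by the same lemma for $v\to u$, because the face across $aw$ is expensive. Hence $w$ pays nothing if $\sigma(w)=3$, and at most two units if $\sigma(w)=2$. We also note the following.
\begin{quote}
If $w$ is a head and has a demand (C), then the $4$-face is the flank of every medium arrow into $w$. So the side is a triangle whose near hub is needy, the back is expensive, and $\sigma(w)=1$.
\end{quote}

Let $\sigma(w)=0$. Assign (B) to $a$, and (C) to the large neighbor on its face. A neighbor gets two demands only if it is large and lies between two small neighbors. If two neighbors do so, the small neighbor between them has two cheap faces through $w$ and gets none. So (B) and (C) total at most six. If (A) occurs, then (C) does not. If (A) occurs twice, then (H1) or (H3) holds, and no demand (B) is assigned to a tail $v$. In (H3) this is because no face through $vw$ is a $4$-face. In (H1), one of the faces sharp at $v$ would be beyond the arrow into $v$. So $w$ pays at most six.

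Let $\sigma(w)=1$. Let $K,E_1,L_1,L_2,E_2$ be the faces around $w$, with $K$ sharp, and let $wt_i$ be the edge between $K$ and $E_i$. A demand (B) has side $E_i$ and near hub $t_i$ for some $i$, and makes $L_i$ expensive. So $E_i$ and $L_i$ together account for at most two demands (B) or (C), and at most one if $E_i$ is expensive. A demand (D) makes some $E_i$ expensive. Thus the total is at most four if $w$ is not a head.

Suppose that $w$ is a head. If (C) or (D) occurs, we may assume that $t_2$ is needy, $E_1$ is expensive, and the only medium arrow into $w$ has tail $t_1$ and side the triangle $K$. A total of five would need (B) on $E_1$ and (C) on $E_2$, contrary to Lemma \ref{pairs}(c) at $t_1$. Otherwise (A) and (B) total at most four. In case (E) they total at most three: an arrow giving (B) with near hub $a$ would belong to a face beyond $v\to a$.

Finally, let $\sigma(w)=2$. If $w$ is a head, (C) does not occur. If (D) also occurs, the only cheap faces at $w$ are the two through $vw$, so $v$ is unique. Suppose that $w$ is not a head. There are at most two demands (C), since each needs a small neighbor between two faces that are not sharp, and its face has only one small vertex. If (D) occurs, then by Lemma \ref{pairs}(a) at $w$ the sharp faces are $K$ and $K^+$. Let $L_1,L_2,L_3$ be the others in order, with $L_1$ expensive and next to $K$. A second demand (D) makes $L_3$ expensive and excludes (C). Also, (C) cannot occur on both $L_2$ and $L_3$, as the neighbor between them would be both large and small. So there are at most two requests.
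\end{proof}

\begin{lemma}
Every needy vertex $v$ ends with nonnegative charge.
\end{lemma}

\begin{proof}
The vertex $v$ pays nothing. It needs two units if $\sigma(v)=4$ and four if $\sigma(v)=5$. Say that an inner neighbor $q$ \emph{yields} the units paid for $q$ in Rule 2. A small one yields two, and a medium one yields one for each middle $(4,1)$-face containing it. We use three further facts.

First, a large $q$ on a middle triangle yields at least one. It yields two if it lies on two middle triangles whose third vertices are medium. Indeed, if $q$ has degree five, then $\sigma(q)\le2$ by Lemma \ref{pairs}(a). So by Lemma \ref{large}, it refuses a request only after paying two units in total to $v$ and for arrows into $q$. Those arrows have sides $K$ or $K^+$, at most one each. If both faces are triangles with medium third vertices, each such arrow with a middle side gives $v$ a unit by (2d). Otherwise there is at most one such arrow.

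Second, let a large $q$ lie on a middle $(4,1)$-face $K$, and let $K^+$ be a middle triangle or a middle $(4,1)$-face. Then $q$ yields two. Indeed, $K$ and the face before it around $q$ are not sharp at $q$, and neither is $K^+$ or the face after it. So Lemma \ref{large} shows that $q$ refuses nothing.

Third, if a medium $q$ lies on two triangles through $vq$ and one of them, $vqp$, is middle, then $p$ yields at least one. This follows from the first fact or from (2d).

Let $\sigma(v)=4$. We may assume that the three inner neighbors are big. Let $q$ be the one on both middle faces. If $q$ is large, the first two facts give two units. If $q$ is medium, we are done unless one middle face is a triangle and the other is a $(4,1)$-face $vqup$. Then $q$ yields one, and so does $p$. For large $p$ this follows from Lemma \ref{pairs}(d), applied to $q\to u$.

Let $\sigma(v)=5$. Two small neighbors suffice. A neighbor on no $(4,2)$-face at $v$ yields at least one unless it is medium and lies on two triangles at $v$. In that case the two neighbors next to it around $v$ yield at least one each. So if there is one small neighbor, the others yield at least two. If there is none, at most two neighbors yield nothing, and they are not consecutive. If there are two, the neighbor between them is large by the third fact, and yields two by the first.
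\end{proof}

\begin{lemma}
Every cheap face ends with nonnegative charge.
\end{lemma}

\begin{proof}
A cheap face pays only by (1j), (2c) and (3c). By Lemma \ref{pairs}(b) and the cases preceding (1j), it is then a $(5,2)$-face or a $6$-face. So needy faces are covered by Lemma \ref{needyface}.

A cheap $(5,2)$-face has charge two. Assign (1j) to its head, which is small because of (1g), and assign (2c) to $u$. No small vertex gets two payments. Two uses of (1j) contradict Lemma \ref{two}, two uses of (2c) contradict Lemma \ref{pairs}(b), and one of each gives an arrow into a needy vertex as in Lemma \ref{free}(c).

The charge of a cheap $6$-face equals the number of its edges with a big end. Assign (1j) to $vx$, (2c) to $qu$ and (3c) to $v_ia_i$. The face across the edge is then a $(4,2)$-face, a $(4,1)$-face or a face of length at least five, respectively. So no edge is used twice.
\end{proof}

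It remains to treat an expensive $(\ell,s)$-face $\Phi$ with $\ell\ge5$. Call a vertex \emph{double} if $\Phi$ pays twice at it. By Lemmas \ref{small} and \ref{big}, every double vertex is a fork or an apex, and $\Phi$ pays at most $\ell$ plus their number. We need two observations about consecutive vertices $w,n,g$ of $\Phi$.

\begin{itemize}
\item[(F)] Let $w$ be a fork. By Lemma \ref{pairs}(d), the face across $ng$ is not light, and (1c) does not apply at $g$ with $a'=n$. The $4$-face across $wn$ is not sharp at $n$, so there is no arrow $n\to g$ with side $\Phi$. Neither $n$ nor $g$ is an apex, since a $4$-face at $w$ would be beyond $n\to w$ or $g\to n$. Also, $g$ is not a fork.
\item[(P)] Let $w$ be an apex. The face across $ng$ is beyond $w\to n$, and so is expensive. The vertex $g$ is not a medium vertex on a triangle, since $g\to n$ and $w\to n$ would contradict Lemma \ref{two}. If there is a medium arrow $n\to g$ with side $\Phi$, then the face across $wn$ is a triangle, because the neighbors of $w$ outside $\Phi$ are big. In that case $\Phi$ tolerates $n$ by Lemma \ref{beyond}.
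\end{itemize}

\begin{lemma}
$\Phi$ ends with nonnegative charge if $\ell\ge7$.
\end{lemma}

\begin{proof}
Assign each fork to its clockwise neighbor. By (F), there are at most $\ell-s$ double vertices. This suffices unless $\ell=7$ and $s\ge5$.

Suppose that $a,w_1,w_2,w_3,w_4$ are consecutive, $a$ is an apex and the $w_i$ are small. Then $w_2$ and $w_3$ are not both busy. Otherwise the face across $w_2w_3$ is cheap by (P), and Lemma \ref{run} gives an arrow $w_2\to w_1$, contrary to Lemma \ref{two}.

If $s\ge6$, then $\Phi$ tolerates no small vertex, so every interior vertex is free or busy. For $s=7$, Lemma \ref{run} shows that $\Phi$ pays at most four, its charge. For $s=6$ the charge is six. One small vertex is free by Lemma \ref{run}, and two are free if the big vertex is an apex.

For $s=5$ the charge is eight, so we need one free vertex when both big vertices are apexes. By (P) they are not at distance two. If they are at distance three, the interior vertex has only expensive faces and is free. If they are adjacent, Lemma \ref{two} and (P) exclude a $(4,2)$-face at an interior vertex, and the previous observation gives a free vertex.
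\end{proof}

\begin{lemma}
$\Phi$ ends with nonnegative charge if it is a $6$-face or a $(5,2)$-face.
\end{lemma}

\begin{proof}
Suppose that $\Phi$ is a $(5,2)$- or $(6,4)$-face. Its charge is $s$, it tolerates nothing, and each of its small vertices has a small neighbor on it. By (T), only (1j) and (2c) apply at big vertices, and Lemma \ref{free} supplies a free small vertex for each such payment. These vertices are distinct. In (a) we obtain $x$, lying on a $(4,2)$-face, or $p$, the head of an arrow along $\Phi$ from a small vertex. In (b) the vertex is not such a head and has only expensive faces. In (c) it is not such a head and lies on a $(4,1)$-face. In each case the vertex determines the payment.

Now let $\ell=6$ and $s\le3$. By (F) and (P) there are at most two double vertices, which settles $s\le2$. Let $s=3$, so that the charge is six. Two big vertices are at distance two. The third, $z$, is at odd distance from both and is not tolerated. So there is at most one double vertex, and it suffices to find a free vertex when there is one.

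If the double vertex is a fork $w$, then $\Phi=wnzurn'$ with $u,r$ small, and $\Phi$ does not tolerate $u$. By (T) and (F), only (2c) can apply at $z$. So $z$ or $u$ is free by Lemma \ref{free}(c).

If it is an apex $a$, let $a,n,g,n'$ be consecutive with $g$ big. By (T) and (P), none of (1a), (2d), (3d) applies at $g$, and neither does (1j) with tail $n$. When $a$ is counted as small, $\Phi$ tolerates nothing. So Lemma \ref{triple} excludes (1c) and (1d) at $g$, and also the exception in Lemma \ref{free}(c). There remain (1j) with tail $n'=z$ and (2c) with $u=n'$. In both cases Lemma \ref{free} gives a free vertex.
\end{proof}

\begin{lemma}
$\Phi$ ends with nonnegative charge if it is a $(5,0)$- or $(5,1)$-face.
\end{lemma}

\begin{proof}
A $(5,0)$-face has charge six. By (P), we may assume that $\Phi=naa_2n_2z$ with $a,a_2$ double, and we show that $z$ is free. The triangle opposite $\Phi$ at $a_2$ is the flank of $a\to a_2$. So there are triangles $ath$, $aa_2h$ and $a_2t_2h$. The vertex $t$ is not needy, as the face across $ah$ from $ath$ is cheap. By Lemma \ref{big}, there is an arrow $t\to a$ with side $ath$.

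By (T) and (P), only (1j) or (1c) can apply at $z$. Rule (1j), say with tail $n$, gives a triangle across $an$, which is beyond $a_2\to a$. In (1c), deleting $h$ and the hubs of the arrow leaves three consecutive vertices of $\Phi$ with degree at most three. By Lemma \ref{triple}, the face of that arrow is opposite $ath$ at $t$. This contradicts Lemma \ref{pairs}(c).

Now let $\Phi=wg_1g_2g_3g_4$ with $w$ small. Its charge is four, and it tolerates neither $g_2$ nor $g_3$. If $w$ is a fork, then $g_1,g_4$ are not double, and $g_2,g_3$ are free by (T) and (F). If $g_1$ is an apex, then $w$ is not a fork and $g_4$ is free by (T) and (P). They also leave only (1c) with $a'=g_4$ at $g_3$, which Lemma \ref{triple} excludes. In both cases $\Phi$ pays at most four.

So we may assume that no vertex is double and, for a contradiction, that no $g_i$ is free. By Lemma \ref{big}, (3d) does not apply. The arrows $g_3\to g_2$ and $g_2\to g_3$ cannot both exist with side $\Phi$, since the face of the first would be beyond the second. Any other payment at $g_2$ or $g_3$ involves an arrow with the face across $g_2g_3$ beyond it. So that face is expensive, and (1j) does not apply at $g_1$ or $g_4$.

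By (T), each of $g_1,g_4$ is medium, and either lies on a triangle or is paid at by (1c), (1d) or (2c) through a $4$-face containing $w$. If $g_1$ lies on a triangle, then $g_1\to w$ is an arrow, which excludes both alternatives for $g_4$. So neither lies on a triangle, and both other faces at $w$ are $4$-faces. The third neighbor of $w$ is big. This is immediate for (1d) and (2c), and in (1c) a small near hub would put three small vertices on the other $4$-face.

Hence the face across $wg_1$ is not sharp at $g_1$, and (1j) does not apply at $g_2$ with tail $g_1$. Lemma \ref{pairs}(d) excludes (1c) at $g_2$, and (T) excludes (1a) and (2d). So there is an arrow $g_3\to g_2$ with side $\Phi$, and by symmetry an arrow $g_2\to g_3$ with side $\Phi$, a contradiction.
\end{proof}

Every vertex and face therefore ends with nonnegative charge, while the total charge is $-48$. So $G$ does not exist, and Theorem \ref{main} follows.

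\end{document}
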